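# Harmonic Weak Siegel Maaß Forms via Poincaré Series

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Westerholt-Raum's theorem that every non-holomorphic Saito-Kurokawa lift has a modular preimage with meromorphic singularities under the vector-valued lowering operator. The preimage is a quotient of two convergent Poincaré series. Its numerator arises from integrating a Fourier expansion term by term. No compactification and no vanishing theorem is needed.

■ **Siegel mock modular forms**
■ **Saito-Kurokawa lifts**
■ **Poincaré series**

MSC Primary 11F37
MSC Secondary 11F46, 11F70

**E**VERY elliptic cusp form is the image of a harmonic weak Maaß form under the $\xi$-operator, by a theorem of Bruinier and Funke [BF04]. Westerholt-Raum [WR15] found a counterpart in genus 2. Cusp forms are replaced there by non-holomorphic Saito-Kurokawa lifts, and $\xi$ by the vector-valued lowering operator $\mathrm L$. Both proofs obtain the preimage from the vanishing of a sheaf cohomology group. In this paper we construct the genus 2 preimage directly.

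Fix an even integer $k\ge2$ and a finite dimensional representation $\rho$ of $\Gamma=\mathrm{Sp}_2(\mathbb Z)$ with finite image. Put
$$\sigma_k={\det}^{2-k/2}\mathrm{sym}^{k-2}.$$
The lowering operator takes weight $\sigma_k$ to weight $\det^{-2}\mathrm{sym}^2\otimes\sigma_k$, which contains $\det^{-k/2}\mathrm{sym}^k$ exactly once. We view the elements of the space ${}^{\mathrm{SK}}\mathrm S(\det^{-k/2}\mathrm{sym}^k\otimes\rho)$ of non-holomorphic Saito-Kurokawa lifts as functions with values in this summand. For such a lift $g$, the equation $\mathrm Lf=g$ therefore includes the vanishing of all other components of $\mathrm Lf$.

A function has *meromorphic singularities* if it is locally the sum of a real-analytic and a meromorphic function. Let ${}^{\mathrm{SK}}\mathbb S(\sigma_k\otimes\rho)$ be the space of such functions that are modular of weight $\sigma_k$ and type $\rho$, and whose image under $\mathrm L$ is a Saito-Kurokawa lift. Its elements are called harmonic weak Siegel Maaß forms. We write ${}^!\mathrm M(\sigma_k\otimes\rho)$ for the subspace of meromorphic Siegel modular forms.

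**Theorem I** ([WR15, Theorems I and 3.1]). *The sequence*
$$0\longrightarrow{}^!\mathrm M(\sigma_k\otimes\rho)\longrightarrow{}^{\mathrm{SK}}\mathbb S(\sigma_k\otimes\rho)\xrightarrow{\ \mathrm L\ }{}^{\mathrm{SK}}\mathrm S\big({\det}^{-k/2}\mathrm{sym}^k\otimes\rho\big)\longrightarrow0$$
*is exact. Preimages can be chosen to be singular only along the divisor of Igusa's cusp form $\chi_{10}$, or of any other given nonzero scalar-valued holomorphic cusp form for $\Gamma$.*

The proof comes down to one formula. A lift $g$ defines a $\overline\partial$-closed modular $(0,1)$-form $\omega$, and we have to solve $\overline\partial f=\omega$. Write a cusp form of large weight as a Poincaré series $\sum\phi|\gamma$, where $\phi$ is a finite sum of exponentials and $\gamma$ runs through $\Gamma$ modulo translations. Integrating the Fourier expansion of $\phi\omega$ gives a periodic function $v$ with $\overline\partial v=\phi\omega$. Since $\overline\partial(v|\gamma)=(\phi|\gamma)\,\omega$, the function
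$$f=\frac{\sum v|\gamma}{\sum\phi|\gamma}$$
is a solution, provided that the numerator converges. A convexity argument shows how to choose the constants of integration so that it does.

The proof in [WR15] extends $\omega$ to a smooth toroidal compactification. It then applies the Dolbeault resolution, Serre duality, an ampleness statement, and the vanishing theorem of Grauert and Riemenschneider. The above formula replaces all of these steps. We start from the same published description of the lift at the infinite place. Beyond it, we quote three textbook facts: automorphic forms have uniform moderate growth, Poincaré series span the holomorphic cusp forms, and weak solutions of the Cauchy-Riemann equations are holomorphic.

The idea of deducing $\overline\partial\omega=0$ from $K$-types is Westerholt-Raum's; we include a proof. Quotients of the above kind go back to Poincaré [Poi84], and Knopp [Kno74], following Eichler, used them to construct automorphic integrals with given periods. For the relation of Poincaré series and of Knopp's theory to harmonic lifts in genus 1, see [Bru14; BCD18]. The correspondence between weighted estimates for $\overline\partial$ on a tube and for $d$ on its convex base is familiar from $L^2$-theory; compare [Hör65; Ber98]. We need only an elementary pointwise estimate of this sort.

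Section 1 fixes notation. In Section 2 we show that $\omega$ has moderate growth and is closed, and in Section 3 we construct $f$. Section 4, which is not needed for Theorem I, recovers the splitting of $f$ into a meromorphic and a non-holomorphic part.

## 1 Preliminaries

**§1.1 The upper half space.** Let $P$ be the convex cone of positive definite real symmetric $2\times2$ matrices. Let $\mathbb H$ be the space of symmetric matrices $\tau=x+iy$ with $y\in P$. We use coordinates $\tau=\left(\begin{smallmatrix}\tau_1&\tau_3\\ \tau_3&\tau_2\end{smallmatrix}\right)$, and likewise for other symmetric matrices. The Euclidean norm in these coordinates satisfies $|y|\le\operatorname{tr}y$ on $P$. We set $e(\tau)=\exp(2\pi i\operatorname{tr}\tau)$.

The group $G=\mathrm{Sp}_2(\mathbb R)\subset\mathrm{GL}_4(\mathbb R)$ acts on $\mathbb H$, preserving $d\mathrm{vol}=\det(y)^{-3}dx\,dy$. For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and $j=j(h,\tau)=c\tau+d$, we have
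$$d(h\tau)={}^{\mathrm t}j^{-1}\,d\tau\,j^{-1},\qquad \operatorname{Im}(h\tau)={}^{\mathrm t}\bar j^{-1}\,y\,j^{-1}={}^{\mathrm t}j^{-1}\,y\,\bar j^{-1}.\tag{1.1}$$
We identify the stabilizer $K$ of $iI_2$ with $\mathrm U_2$ by means of $j(\,\cdot\,,iI_2)$. The complexified Lie algebra of $G$ is denoted by $\mathfrak g$. The subgroup $T_N\subset\Gamma$ consists of the translations by symmetric matrices with entries in $N\mathbb Z$.

**§1.2 Weights, types, and slash actions.** A *weight* $\sigma$ is a finite dimensional algebraic representation of $\mathrm{GL}_2(\mathbb C)$. A *type* $\rho$ is a finite dimensional representation of $\Gamma$ with finite image. We fix $N\ge1$ with $T_N\subseteq\ker\rho$; *periodic* means invariant under $T_N$. For functions and differential forms with values in $V=V(\sigma)\otimes V(\rho)$, put
$$f|_{\sigma,\rho}\,\gamma=\big(\sigma(j(\gamma,\tau))\otimes\rho(\gamma)\big)^{-1}\gamma^*f .$$
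Omitting $\rho$ gives an action of $G$. Both actions commute with $\overline\partial$, because $j$ is holomorphic in $\tau$.

Choose a Hermitian norm on $V$ that is invariant under $\mathrm U_2\times\Gamma$. By (1.1), the pointwise Petersson norm $\|f\|_\sigma(\tau)=|\sigma(y^{1/2})f(\tau)|$ satisfies
$$\big\|f|_{\sigma,\rho}\,\gamma\big\|_\sigma(\tau)=\|f\|_\sigma(\gamma\tau).\tag{1.2}$$

**§1.3 The lowering operator.** As in [WR15], we set
$$\mathrm Lf=y\begin{pmatrix}\partial_{\bar\tau_1}f&\frac12\partial_{\bar\tau_3}f\\ \frac12\partial_{\bar\tau_3}f&\partial_{\bar\tau_2}f\end{pmatrix}y .$$
The three entries of the symmetric matrix $\theta=y^{-1}\,d\bar\tau\,y^{-1}$ are a frame for the $(0,1)$-forms, and (1.1) gives $h^*\theta=j\,\theta\,{}^{\mathrm t}j$. Taking coefficients in this frame identifies $(0,q)$-forms of weight $\sigma$ with functions of weight $\wedge^q(\mathrm{sym}^2)^\vee\otimes\sigma$, compatibly with slash actions. For $q=1$ and $q=2$ these weights are
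$$\mathrm L\sigma={\det}^{-2}\mathrm{sym}^2\otimes\sigma\qquad\text{and}\qquad{\det}^{-3}\mathrm{sym}^2\otimes\sigma .$$
The $(0,1)$-form attached to a function $g$ of weight $\mathrm L\sigma$ is $\omega_g=\operatorname{tr}(g\theta)$. Since $\omega_{\mathrm Lf}=\overline\partial f$, we have
$$\mathrm Lf=g\quad\Longleftrightarrow\quad\overline\partial f=\omega_g .\tag{1.3}$$
Estimates for a $(0,1)$-form will always refer to its coefficients with respect to $d\bar\tau_1,d\bar\tau_2,d\bar\tau_3$.

**§1.4 Poincaré series.** The following classical result is proved in [Maa51] and [Kli90, §6].

**Theorem 1.1 (Maaß).** *Let $\kappa\ge6$ be even. For positive definite half-integral $t$, the series $\sum_{\gamma\in T_1\backslash\Gamma}e(t\tau)|_{\det^\kappa}\gamma$ converge absolutely and locally uniformly. They span the space of holomorphic cusp forms of weight $\det^\kappa$ for $\Gamma$.*

We may sum over $T_N\backslash\Gamma$ instead, which multiplies each series by $N^3$.

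## 2 Harish-Chandra modules

This section establishes the two properties of $\omega_g$ that enter our construction.

**§2.1 Automorphic forms.** To a function $g$ of weight $\sigma'$ we attach the function
$$\mathrm A(g)(h)=\sigma'(j(h,iI_2))^{-1}g(h\,iI_2)$$
on $G$. A modular real-analytic $g$ is called an *automorphic form* if the components of $\mathrm A(g)$ are automorphic forms on $\ker\rho\backslash G$ in the usual sense. These have uniform moderate growth [MW95, §I.2]. That is, there is one exponent $r$ such that the right derivatives satisfy $X\mathrm A(g)(h)\ll_X\|h\|^r$ for all $X\in\mathrm U(\mathfrak g)$.

**Lemma 2.1.** *If $g$ is an automorphic form of weight $\mathrm L\sigma$, then there is $B\ge0$ such that for every multi-index $\alpha$,*
$$\partial_x^\alpha\,\omega_g\ll_\alpha\operatorname{tr}(y^{-1})^{|\alpha|}\operatorname{tr}(y+y^{-1})^B .$$

*Proof.* By periodicity we may assume that $x$ is bounded. Put $h_\tau=\left(\begin{smallmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{smallmatrix}\right)$. For real symmetric $s$ we have
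$$g(\tau+s)=(\mathrm L\sigma)(y^{-1/2})\ \mathrm A(g)\Big(h_\tau\exp\begin{pmatrix}0&y^{-1/2}sy^{-1/2}\\0&0\end{pmatrix}\Big).$$
Each derivative in $x$ thus becomes a linear combination of fixed right derivatives with coefficients $O(\operatorname{tr}(y^{-1}))$. The entries of $h_\tau$, $(\mathrm L\sigma)(y^{-1/2})$, and $\theta$ are bounded by powers of $\operatorname{tr}(y+y^{-1})$. The claim follows from uniform moderate growth. ∎

**§2.2 The Saito-Kurokawa lift.** For the construction of the lift we refer to [PS83; Miy04; Sch05]. Vector-valued types arise by induction from subgroups of finite index. As in [WR15, §2.4], we take from the literature the description of the lift at the infinite place.

Every $g\in{}^{\mathrm{SK}}\mathrm S(\det^{-k/2}\mathrm{sym}^k\otimes\rho)$ is an automorphic form. The $(\mathfrak g,K)$-module $M$ generated by the components of $\mathrm A(g)$ is a sum of copies of a module $A_{\mathfrak q}(\lambda)$. Its minimal $K$-type has highest weight $(k/2,-k/2)$, and the noncompact roots in the nilradical of $\mathfrak q$ are $(2,0)$ and $(0,-2)$; see [Miy04, Proposition 7.7] and [Sch05]. By [VZ84, Theorem 5.3], or more generally [KV95, Chapter V], every $K$-type of $M$ therefore has highest weight
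$$(k/2+2m,\,-k/2-2n),\qquad m,n\in\mathbb Z_{\ge0}.\tag{2.1}$$
Here $(a,b)$ is the highest weight of $\det^b\mathrm{sym}^{a-b}$.

**Lemma 2.2.** *For $g\in{}^{\mathrm{SK}}\mathrm S(\det^{-k/2}\mathrm{sym}^k\otimes\rho)$, viewed as a function of weight $\mathrm L\sigma_k$, we have $\overline\partial\omega_g=0$.*

*Proof.* Let $g'$ be the function of weight $\sigma'=\det^{-3}\mathrm{sym}^2\otimes\sigma_k$ that corresponds to $\overline\partial\omega_g$. The value of $\mathrm A(g')$ at the identity is a linear expression, independent of $g$, in the values there of $\mathrm A(g)$ and its first right derivatives. Since $\overline\partial$ commutes with $G$, the same expression is valid at every point of $G$. Hence the components of $\mathrm A(g')$ lie in $M$. They span a $K$-module whose constituents are dual to constituents of $\sigma'$.

By the Clebsch-Gordan rule, each constituent of $\sigma'$ has dimension at most $k+1$. A scalar matrix $zI_2$ acts on it by $z^{-2}$. The only $K$-type in (2.1) of dimension at most $k+1$ is $(k/2,-k/2)$, on which scalar matrices act trivially. Therefore $g'=0$. ∎

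## 3 Existence of harmonic weak Siegel Maaß forms

We will deduce Theorem I from a statement that holds for all weights.

**Theorem 3.1.** *Let $g$ be an automorphic form of weight $\mathrm L\sigma$ and type $\rho$ with $\overline\partial\omega_g=0$. There is $\kappa_0$ with the following property. For every nonzero holomorphic cusp form $F$ for $\Gamma$ of even weight $\kappa\ge\kappa_0$, there is a real-analytic $Q:\mathbb H\to V$ such that $f=Q/F$ satisfies:*

*(i) $\mathrm Lf=g$ outside of the divisor of $F$.*

*(ii) $f|_{\sigma,\rho}\,\gamma=f$ for all $\gamma\in\Gamma$.*

*(iii) Near every point of $\mathbb H$, we have $f=u+H/F$ with $u$ real-analytic and $H$ holomorphic.*

**§3.1 Primitives on the cone.** The next lemma selects the constants of integration.

**Lemma 3.2.** *Let $W:P\to\mathbb R_{>0}$ be convex and let $\epsilon>0$. Suppose that $\beta=\sum_\nu b_\nu\,dy_\nu$ is a smooth, closed, $V$-valued $1$-form on $P$ with $|b(y)|\le W(y)e^{-\epsilon|y|}$. Then $\beta=da$ for a function $a$ with $|a|\le2W/\epsilon$.*

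*Proof.* As $P$ is convex, $\beta$ has a primitive $a$. On the segment from $y$ to $y'$, the function $W$ is bounded by the larger of its values at the endpoints. The integral of $e^{-\epsilon|\cdot|}$ over any line in $\mathbb R^3$ is at most $2/\epsilon$. Consequently,
$$|a(y)-a(y')|\le\tfrac2\epsilon\max\{W(y),W(y')\}.$$
Let $y'$ run through a sequence along which $W$ tends to its infimum. The inequality shows that $a(y')$ stays bounded, so it tends to some $c\in V$ along a subsequence. In the limit we get $|a(y)-c|\le2W(y)/\epsilon$ for all $y$. Replace $a$ by $a-c$. ∎

**§3.2 Periodic primitives.** We apply this to each term of a Fourier expansion.

**Lemma 3.3.** *Let $A\ge0$ and $\epsilon>0$. Let $\eta$ be a smooth, periodic, $\overline\partial$-closed, $V$-valued $(0,1)$-form on $\mathbb H$ with*
$$\partial_x^\alpha\eta\ll\det(y)^{-A}e^{-3\epsilon\operatorname{tr}y}\qquad\text{for }|\alpha|\le4 .$$
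*Then there is a continuous periodic function $v\ll\det(y)^{-A}e^{-2\epsilon\operatorname{tr}y}$ such that $\overline\partial v=\eta$ in the sense of distributions.*

*Proof.* Expand
$$\eta=\sum_te(t\tau)\sum_\nu b_{t,\nu}(y)\,d\bar\tau_\nu ,$$
where $t$ runs through the rank 3 lattice of symmetric matrices for which $Nt$ is half-integral. For any smooth function $a$ on $P$ we have
$$\partial_{\bar\tau_\nu}\big(a(y)e(t\tau)\big)=\tfrac i2\,(\partial_{y_\nu}a)(y)\,e(t\tau).\tag{3.1}$$
Thus $\overline\partial\eta=0$ implies that each form $\beta_t=\sum_\nu b_{t,\nu}\,dy_\nu$ is closed. Integrating by parts four times in $x$ and using $|y|\le\operatorname{tr}y$, we find a constant $C$ such that for all $t$,
$$|b_t(y)|\le W_t(y)e^{-\epsilon|y|},\qquad W_t(y)=C(1+|t|)^{-4}\det(y)^{-A}\,e^{2\pi\operatorname{tr}(ty)-2\epsilon\operatorname{tr}y}.$$
Since $\log\det$ is concave on $P$, the function $\log W_t$ is convex, and hence so is $W_t$. Lemma 3.2 provides $a_t$ with $da_t=\beta_t$ and
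$$|a_t(y)e(t\tau)|\le\tfrac{2C}{\epsilon}(1+|t|)^{-4}\det(y)^{-A}e^{-2\epsilon\operatorname{tr}y}.$$
As $\sum_t(1+|t|)^{-4}<\infty$, the series
$$v=-2i\sum_ta_t(y)e(t\tau)$$
converges locally uniformly and obeys the required bound. Distributions may be differentiated term by term, so (3.1) gives $\overline\partial v=\eta$. ∎

**§3.3 Local primitives.** The shape of the singularities will follow from a standard local fact.

**Lemma 3.4.** *Locally, a real-analytic $\overline\partial$-closed $(0,1)$-form $\omega$ equals $\overline\partial u$ with $u$ real-analytic. If $F$ is holomorphic and $Q$ is locally integrable with $\overline\partial Q=F\omega$, then $Q-Fu$ agrees almost everywhere with a holomorphic function.*

*Proof.* In coordinates $w$ centered at a given point, write $\omega=\sum_\nu\Omega_\nu(w,\bar w)\,d\bar w_\nu$ with convergent power series $\Omega_\nu$. The Poincaré lemma in the second set of variables gives the primitive
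$$u=\sum_\nu\bar w_\nu\int_0^1\Omega_\nu(w,s\bar w)\,ds .$$
Since $\overline\partial(Q-Fu)=0$, the second claim is Weyl's lemma. ∎

**§3.4 Proof of Theorem 3.1.** Put $\omega=\omega_g$. By Lemma 2.1, there is $A\ge0$ such that $\sigma(y^{1/2})$ and all $\partial_x^\alpha\omega$ with $|\alpha|\le4$ are $O(\operatorname{tr}(y+y^{-1})^A)$. Since $\operatorname{tr}(y+y^{-1})\le(1+\operatorname{tr}y)^3/\det(y)$, we have for every $\epsilon>0$ that
$$\sigma(y^{1/2}),\ \partial_x^\alpha\omega\ \ll_\epsilon\ \det(y)^{-A}e^{\epsilon\operatorname{tr}y}\qquad(|\alpha|\le4).\tag{3.2}$$
Set $\kappa_0=4A+6$. Given $F$, Theorem 1.1 yields a finite linear combination $\phi$ of exponentials $e(t\tau)$, with $t$ positive definite and half-integral, such that
$$F=\sum_{\gamma\in T_N\backslash\Gamma}\phi|_{\det^\kappa}\gamma .$$
Choose $\epsilon>0$ so small that $\phi$ and its derivatives are $O(e^{-4\epsilon\operatorname{tr}y})$. The form $\phi\omega$ is periodic and $\overline\partial$-closed, and by (3.2) it satisfies the hypothesis of Lemma 3.3. Let $v$ be the resulting solution of $\overline\partial v=\phi\omega$. With $\sigma'=\det^\kappa\sigma$, define
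$$Q=\sum_{\gamma\in T_N\backslash\Gamma}v|_{\sigma',\rho}\,\gamma .\tag{3.3}$$

We claim that this series converges absolutely in $L^1$ on every compact set $E\subset\mathbb H$. By Lemma 3.3 and (3.2),
$$\|v\|_{\sigma'}\ll\det(y)^{\kappa/2-2A}e^{-\epsilon\operatorname{tr}y}.$$
Since $\Gamma$ acts properly discontinuously, the number of $\gamma\in\Gamma$ with $\tau\in\gamma E$ is bounded independently of $\tau$. Unfolding with the help of (1.2), we obtain
$$\sum_{\gamma\in T_N\backslash\Gamma}\int_E\big\|v|_{\sigma',\rho}\,\gamma\big\|_{\sigma'}\,d\mathrm{vol}\ \ll_E\int_{T_N\backslash\mathbb H}\|v\|_{\sigma'}\,d\mathrm{vol}\ \ll\int_P\det(y)^{\kappa/2-2A-3}e^{-\epsilon\operatorname{tr}y}\,dy .$$
The last integral is finite, because the exponent of $\det(y)$ is nonnegative. This proves the claim.

Hence $Q$ is locally integrable and modular of weight $\sigma'$ and type $\rho$. Since $\omega|_{\sigma,\rho}\,\gamma=\omega$, termwise differentiation of (3.3) gives
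$$\overline\partial Q=\sum_\gamma(\phi\omega)|_{\sigma',\rho}\,\gamma=\Big(\sum_\gamma\phi|_{\det^\kappa}\gamma\Big)\,\omega=F\omega$$
as distributions. By Lemma 3.4, after a change on a null set we have locally $Q=Fu+H$, where $u$ is real-analytic, $\overline\partial u=\omega$, and $H$ is holomorphic. In particular, $Q$ is real-analytic, and its transformation law holds at every point. This establishes (ii) and (iii). Outside of the divisor of $F$ we have $\overline\partial f=\overline\partial u=\omega$, which is (i) by (1.3). ∎

**§3.5 Proof of Theorem I.** By Lemma 2.2, Theorem 3.1 applies to every Saito-Kurokawa lift, with $\sigma=\sigma_k$. Take for $F$ a sufficiently high even power of $\chi_{10}$ [Igu62], or of any other given nonzero cusp form. This shows that $\mathrm L$ is surjective, with singularities as asserted.

If $f$ has meromorphic singularities and $\mathrm Lf=0$, then the real-analytic summand in any local decomposition of $f$ is holomorphic, so that $f$ is meromorphic. Conversely, $\mathrm L$ annihilates meromorphic functions. ∎

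## 4 Meromorphic and non-holomorphic parts

In [WR15, §4], the non-holomorphic part of a harmonic weak Siegel Maaß form is built from Eisenstein series and degenerate principal series. Termwise integration gives such a splitting, too.

**§4.1 Non-holomorphic Eichler integrals.** Let $g$ be a Saito-Kurokawa lift whose Fourier expansion is supported on indefinite $t$, that is, on $\det t<0$. In level 1 this holds by [Miy04, Theorem 5.3]; for other types see [WR15, §1.5]. Write
$$\omega_g=\sum_{t\text{ indefinite}}e(t\tau)\sum_\nu b_{t,\nu}(y)\,d\bar\tau_\nu .$$
Let $-\lambda_t$ be the negative eigenvalue of $t$, and let $p_t$ be the matrix of the orthogonal projection onto its eigenspace. Set
$$a_t(y)=-\int_0^\infty\sum_\nu b_{t,\nu}(y+sp_t)\,p_{t,\nu}\,ds,\qquad g^*=-2i\sum_{t\text{ indefinite}}a_t(y)e(t\tau).$$

**Proposition 4.1.** *The series $g^*$ converges absolutely and locally uniformly to a real-analytic function with $\mathrm Lg^*=g$.*

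*Proof.* Let $y$ vary in a compact subset of $P$. Then $(y+sp_t)^{-1}$ is bounded uniformly in $s\ge0$ and $t$. For every $m\ge0$, Lemma 2.1 and integration by parts give
$$|b_t(y+sp_t)\,e(t\tau)|\ll_m|t|^{-m}(1+s)^Be^{-2\pi\lambda_ts}.\tag{4.1}$$
From $|\det t|\ge(2N)^{-2}$ we get $\lambda_t\gg|t|^{-1}$. Hence $a_t(y)e(t\tau)\ll_m|t|^{B+1-m}$, which proves convergence.

The form $\beta_t=\sum_\nu b_{t,\nu}\,dy_\nu$ is closed by Lemma 2.2 and (3.1). Integrate it around the parallelogram with vertices $y$, $y'$, $y'+sp_t$, $y+sp_t$, and let $s\to\infty$. By (4.1), the contribution of the far side tends to zero, so that $a_t(y')-a_t(y)=\int_y^{y'}\beta_t$. Now (3.1) gives $\overline\partial g^*=\omega_g$ as distributions, and Lemma 3.4 with $F=1$ finishes the proof. ∎

**§4.2 Siegel mock modular forms.** If $f\in{}^{\mathrm{SK}}\mathbb S(\sigma_k\otimes\rho)$ is any preimage of $g$, then $f^+=f-g^*$ is periodic and annihilated by $\mathrm L$. It is therefore meromorphic, and
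$$f=f^++g^*$$
splits $f$ into a Siegel mock modular form and a non-holomorphic part. Each Fourier term of the latter is obtained linearly from the corresponding term of the shadow $g$.
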